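# Order 60, and all other finite orders, of automorphisms of K3 surfaces in characteristics 2 and 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keum proved that in characteristic 0 or $p>5$ there is a unique K3 surface with an automorphism of order 60. He also determined all finite orders of automorphisms of K3 surfaces in characteristic $\ne 2,3$. We determine all finite orders in the two remaining characteristics. As consequences, the order 60 theorem holds with no hypothesis on the characteristic, and 66 is the maximal finite order in every characteristic.

## 1. Introduction

Let $\mathrm{Ord}_p$ be the set of finite orders of automorphisms of K3 surfaces over algebraically closed fields of characteristic $p$. Put $\mathcal S=\{N:\varphi(N)\le 20\}$.

### Previous results

Keum [K1] proved that if $p=0$ or $p>5$, every pair $(X,\langle g\rangle)$ with $g$ of order 60 is isomorphic to $(X_{60},\langle g_{60}\rangle)$, where
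$$X_{60}:\ y^2+x^3+t^{11}-t=0,\qquad g_{60}(t,x,y)=(\zeta_{60}^6t,\ \zeta_{60}^2x,\ \zeta_{60}^3y).$$
In [K2], building on work of Nikulin, Kondō, Xiao, Machida–Oguiso and Dolgachev–Keum, he showed that
$$\mathrm{Ord}_p=\begin{cases}\mathcal S& p=0,\ p=7,\text{ or } p>19,\\ \mathcal S\setminus\{p,2p\}&p=13,17,19,\\ \mathcal S\setminus\{44\}&p=11,\\ \mathcal S\setminus\{25,50,60\}&p=5.\end{cases}$$
For $p=2,3$ he determined the orders prime to $p$, and he expected that $\mathrm{Ord}_p\subset\mathcal S$.

Some examples of large order divisible by $p$ were known. Schütt found order 66 for $p=2,3$ (see [K3]). For $p=2$, order 50 appears in [K4] and orders 28, 36, 42, 44 appear in [Ma, Example 7.4]. Ohashi and Schütt [OS] classified the finite symplectic groups on the supersingular K3 surface of Artin invariant 1 in all characteristics. To my knowledge, the sets $\mathrm{Ord}_2$ and $\mathrm{Ord}_3$ were not known, nor whether they contain 60 or a number larger than 66.

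### New results

**Theorem A.**
$$\mathrm{Ord}_2=\mathcal S\setminus\{16,24,32,40,48,60\},\qquad \mathrm{Ord}_3=\mathcal S\setminus\{27,36,54,60\}.$$

Together with Keum's results, which cover $p\neq 2,3$, this gives the following two statements.

**Theorem B.** *Let $k$ be any algebraically closed field. There is a K3 surface $X/k$ with an automorphism $g$ of order 60 if and only if $\operatorname{char}k\notin\{2,3,5\}$. Every such pair $(X,\langle g\rangle)$ is isomorphic to $(X_{60},\langle g_{60}\rangle)$.*

**Corollary C.** *In every characteristic, the order $N$ of a finite-order automorphism of a K3 surface satisfies $\varphi(N)\le20$, and the maximal order is 66.*

### Method

Let $v$ be an element of order $p$ in $\langle g\rangle$. If $v$ acts nontrivially on the transcendental cohomology, slopes and a signature congruence suffice (§4). Otherwise its coinvariant lattice is definite and has no roots. We compare it with the Leech lattice, as Kondō, Ohashi–Schütt [OS] and Wang–Zheng [WZ] did for symplectic groups.

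For large Artin invariant the coinvariant lattice need not embed in the Leech lattice. The main new tool is Proposition 5.1, which bounds its discriminant in terms of the characteristic polynomial of $g$, independently of the Artin invariant.

## 2. Notation and tools

In §§2–6, $p\in\{2,3\}$, and $g$ is an automorphism of a K3 surface $X/k$ of order $N=p^an$, with $a\ge1$ and $p\nmid n$. Spreading out and specializing to a general closed point preserves the order. We therefore assume $k=\overline{\mathbb F}_p$, and put $W=W(k)$.

Write $G=\langle g\rangle$ and $g=us$, where $u,s\in G$ have orders $p^a$ and $n$. Put $v=u^{p^{a-1}}$. Let $m$ be the order of $g$ on $H^0(X,\Omega^2_X)$. Then $m\mid n$, and $u$ is symplectic. An automorphism is *tame* if its order is prime to $p$.

Let $L=\mathrm{NS}(X)$ and $H=H^2_{\text{ét}}(X,\mathbb Q_l(1))$, with $l\ne p$. Let $\chi$ be the characteristic polynomial of $g$ on $H$, and let $\Phi_d$ be the $d$-th cyclotomic polynomial. For $x\in G$, let $H^x$ be the invariant subspace and $H_x$ its orthogonal complement. Put
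$$\delta(x)=\dim H_x,\qquad \tau(x)=2+\operatorname{Tr}(x\mid H).$$
If $x$ has prime order $q$, then $\tau(x)=24-\frac{q}{q-1}\delta(x)$.

We use the following known facts.

* **(F1)** $G$ acts faithfully on $H$ [K2]. The polynomial $\chi$ has integer coefficients, is independent of $l$, and is also the characteristic polynomial on crystalline cohomology [KM]. There is a $G$-invariant ample class, so $\Phi_1\mid\chi$.
* **(F2)** The orders of tame automorphisms of K3 surfaces are exactly the elements of $\mathcal S$ prime to $p$ [K2].
* **(F3)** A tame symplectic automorphism has order $j\le 8$, and has finite fixed locus if $j>1$. For $j=1,\dots,8$, its value of $\delta$ is $\delta_j=0,8,12,14,16,16,18,18$, respectively [DK, K2].
* **(F4)** If $x\in G$ is tame and $y\in\langle u\rangle$, then $\tau(xy)$ is the alternating trace of $y$ on $H^*(X^x,\mathbb Q_l)$ [DL, Theorem 3.2].

**Lemma 2.1.** *Let $x,y\in G$ have distinct prime orders.*

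1. *If $x$ is tame and symplectic, then $0\le\tau(xy)\le\tau(x)$.*
2. *If $H_x\cap H_y=0$, then $\tau(xy)=\tau(x)+\tau(y)-24$. If in addition $x$ is tame and symplectic, then $\tau(x)+\tau(y)\ge24$.*
3. *If $H_x\cap H_y=0$ and both $x,y$ are tame, then one of them is symplectic.*

*Proof.* By (F4), $\tau(xy)$ in (1) counts the points of the finite set $X^x$ fixed by $y$. In (2), $(1-x)(1-y)=0$ on $H$, and we take traces.

For (3), suppose both are non-symplectic. The character of $\langle xy\rangle$ on $H^0(\Omega_X^2)\subset H^2_{\rm dR}(X)$ is then faithful. Since this group is tame, the character lifts to one occurring in crystalline cohomology. By (F1), $H_x\cap H_y\ne0$. ∎

**Lemma 2.2.** *Let $p=2$, and let $t\in G$ be non-symplectic of odd prime order.*

1. *If $\delta(t)\le6$, then $X^t$ is a disjoint union of at most 13 points, at most 6 smooth rational curves, and at most one elliptic curve.*
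2. *If $t$ has order 3 and $\delta(t)\ge16$, then $X^t$ contains a unique curve of genus $\ge2$. This curve is smooth, and it is hyperelliptic or has genus $\le4$.*

*Proof.* Over $\mathbb C$, this is [AS, Table 1 and Corollary 4.3] for order 3. For orders 5 and 7 it is [AST, Theorem 0.1]: the fixed locus consists of 13 points and three, respectively two, rational curves.

We reduce to $\mathbb C$ by the standard lifting argument. We have $H^0(T_X)=H^2(T_X)=0$ (see [De]). So at each infinitesimal step over $W$ the lifts form a nonempty affine space, on which $t$ has a fixed point by averaging. Hence $(X,t)$ lifts formally.

Since $H^1(\mathcal O_X)=0$, any lift of an invariant line bundle is invariant. The successive obstructions to lifting an invariant ample bundle therefore lie in $H^2(\mathcal O_X)^t=0$, and the lift is projective.

The fixed scheme of the lifted automorphism is smooth and proper over $W$. Its two geometric fibres thus have the same numbers of points and of curves of each genus. Finally, a smooth specialization of a hyperelliptic curve is hyperelliptic. ∎

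### Lattices

By Milgram's formula, the signature $b_+-b_-$ of an even lattice is congruent modulo 8 to the sum of the signatures of the primary parts of its discriminant form. A finite quadratic form of order $e^2$ with an isotropic subgroup of order $e$ has signature 0.

Call a prime $q$ **split for $d$** if $-1$ is not a power of $q$ modulo the prime-to-$q$ part of $d$. For example:

* 2 is split for 15 and 60;
* 3 is split for 8, 20, 24 and 60;
* 5 is split for 40 and 60.

The next lemma is a familiar kind of obstruction; compare [BF].

**Lemma 2.3.** *Let $P$ be a nondegenerate even $\mathbb Z_q$-lattice with an isometry annihilated by $\Phi_d$. If $q$ is split for $d$, the discriminant form of $P$ has signature 0.*

*Proof.* No prime of $\mathbb Z[\zeta_d]$ above $q$ is fixed by complex conjugation. So $\mathbb Z[\zeta_d]\otimes\mathbb Z_q$ contains an idempotent $e$ with $e+\bar e=1$. The subspaces $e(P\otimes\mathbb Q_q)$ and $\bar e(P\otimes\mathbb Q_q)$ are totally isotropic. Hence $P^\vee/P$ is a direct sum of two isotropic subgroups, each necessarily of order $|P^\vee/P|^{1/2}$. ∎

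**Proposition 2.4.** *Let $P$ be an even negative definite lattice of rank $\kappa$, where $1\le\kappa\le21$, with no vectors of square $-2$. Suppose $P$ has an isometry of order $p$ that fixes no nonzero vector and acts trivially on $P^\vee/P$. Let $\ell$ be the minimal number of generators of $P^\vee/P$. If $\kappa+\ell\le24$, then*
$$(\kappa,\ell)\in\begin{cases}\{(8,8),(12,12),(16,8)\}&p=2,\\ \{(12,6),(16,8),(18,5)\}&p=3.\end{cases}$$

*Proof.* Under these hypotheses $P(-1)$ is the coinvariant lattice of an isometry of order $p$ of the Leech lattice. This is the lemma of Gaberdiel–Hohenegger–Volpato, whose proof was completed by Marquand–Muller and by Zheng [Zh, Lemma 1.1]. The displayed pairs are the invariants of those coinvariant lattices of rank less than 24 [HL, HM]. ∎

## 3. Crystalline input

Put $\Lambda_q=H^2_{\text{ét}}(X,\mathbb Z_q(1))$ for $q\ne p$, and $\Lambda_p=H^2_{\rm cris}(X/W)$. These lattices are unimodular. For $q\neq p$, the lattice $\Lambda_q$ is even and contains $L\otimes\mathbb Z_q$ primitively. Moreover $L\otimes\mathbb Z_p$ is saturated in $\Lambda_p^{F=p}$ [De, Og]. Let $T_q$ be the orthogonal complement of $L$ in $\Lambda_q$.

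We use the Tate conjecture for K3 surfaces, which is known in all characteristics [MP, KMP, IIK]. In particular, if $X$ is supersingular then $L$ has signature $(1,21)$. In that case $A=L^\vee/L$ is nonzero and killed by $p$ [Ar, RS].

The next lemma is due to Ogus and Nygaard [Og, Ny]; see [OS, §3] for $p=2$. We recall a proof valid for every $p$.

**Lemma 3.1.** *If $X$ is supersingular, then $u$ acts trivially on $A$, $\Phi_m(s)A=0$, and $p$ is not split for $m$.*

*Proof.* We have $L\otimes W\subset\Lambda_p\subset L^\vee\otimes W$ and $F=p\psi$, where $\psi=1\otimes\mathrm{Frob}$. The subspace $B=\Lambda_p/(L\otimes W)$ of $A\otimes k$ satisfies $B=B^\perp$. By saturation, it contains no nonzero $\mathbb F_p$-rational vector.

Put $B_i=B\cap\psi^{-1}B\cap\dots\cap\psi^{-i}B$. By Mazur's description of the Hodge filtration,
$$B_0/B_1=\Lambda_p/\{x\in\Lambda_p:Fx\in p\Lambda_p\}=H^2(X,\mathcal O_X).$$
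The map $\psi$ embeds $B_i/B_{i+1}$ in $B_{i-1}/B_i$. The $B_i$ stabilize at a rational subspace, which must be 0. So the last nonzero $B_i$ is a line $ke$, and $e,\psi e,\dots,\psi^ie$ is a basis of $B$.

The span of all the $\psi^je$ is rational and contains $B$. Its orthogonal complement is a rational subspace of $B$, hence zero. Thus the $g$-eigenvectors $\psi^je$ span $A\otimes k$.

Their eigenvalues are Frobenius conjugates of the eigenvalue $\lambda$ on $H^2(\mathcal O_X)$, which has order $m$. This gives the first two assertions. Since $g$ is an isometry, $\lambda^{-1}$ is also an eigenvalue, which gives the third. ∎

If $X$ has finite height $h$, there is a slope decomposition $\Lambda_p=\Lambda_{<1}\oplus\Lambda_{=1}\oplus\Lambda_{>1}$, with ranks $h$, $22-2h$, $h$ [Il, II.7.2]. Here $\Lambda_{<1}\cong H^2(X,W\mathcal O_X)$ has simple isocrystal, $\Lambda_{>1}$ is dual to it, and $\Lambda_{=1}=\Lambda_p^{F=p}\otimes W$ is unimodular. By saturation, $L\otimes W$ is primitive in $\Lambda_{=1}$.

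The following lemma is close to results of Jang [Ja] in odd characteristic.

**Lemma 3.2.** *Suppose $h<\infty$, and let $\mu$ be the order of $g$ on $\Lambda_{<1}$. Put $\varepsilon=1$ if $p$ is split for $\mu$, and $\varepsilon=2$ otherwise. Then:*

1. *$g^\mu$ is symplectic, and $[\mathbb Q_p(\zeta_\mu):\mathbb Q_p]$ divides $h$;*
2. *$\Phi_\mu^\varepsilon$ divides $\chi$;*
3. *$\Phi_\mu(g)T_q=0$ for every prime $q$.*

*Proof.* The space $H^2(\mathcal O_X)$ is a quotient of $\Lambda_{<1}$. The endomorphism algebra of the isocrystal $\Lambda_{<1}[1/p]$ is a central division algebra over $\mathbb Q_p$ of dimension $h^2$, and $g$ generates a subfield $\mathbb Q_p(\zeta_\mu)$. This proves (1).

Let $f$ be the minimal polynomial of this root of unity over $\mathbb Q_p$. Since $g$ commutes with $F$, its characteristic polynomial on $\Lambda_{<1}$ has coefficients in $\mathbb Q_p$, so it is a power of $f$. The eigenvalues on $\Lambda_{>1}$ are the inverses of those on $\Lambda_{<1}$. If $p$ is not split for $\mu$, these inverses are again roots of $f$, so $f^2\mid\chi$. This proves (2).

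For (3), choose a finite field with $Q$ elements over which $X$ and $g$ are defined. Let $e\in\mathbb Q[G]$ be the projector onto the $G$-stable complement of $\ker\Phi_\mu(g)$. By [KM], the characteristic polynomial of Frobenius on the image of $e$ in untwisted $H^2$ is rational and independent of the cohomology theory.

Let $\alpha$ be one of its roots. Then $\alpha/Q$ has absolute value 1 at every archimedean place and is a unit away from $p$. It is also a unit above $p$, because the crystalline image of $e$ has slope 1. So $\alpha/Q$ is a root of unity.

By the Tate conjecture, $eH\subset L\otimes\mathbb Q_l$. Hence the characteristic polynomial of $g$ on $T_l$ is a power of $\Phi_\mu$. By (F1), it is the same on every $T_q$. ∎

We say that we are in the **transcendental case** if $h<\infty$ and $p^a\mid\mu$. Otherwise we are in the **algebraic case**, and $v$ acts trivially on every $T_q$.

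Let $\mathcal S_p$ be the set claimed to equal $\mathrm{Ord}_p$ in Theorem A. In §§4–6 we prove that $N\in\mathcal S_p$.

## 4. The transcendental case

Write $N=j\mu$. Then $g^\mu$ is tame and symplectic of order $j$. Its invariant subspace contains $\ker\Phi_\mu(g)$ and an invariant ample class. Therefore
$$\varepsilon\varphi(\mu)\le\dim\ker\Phi_\mu(g)\le21-\delta_j.\tag{4.1}$$
The multiples $\mu$ of $p$ with $\varepsilon\varphi(\mu)\le21$ are as follows.

| $\varepsilon\varphi(\mu)$ | $\mu$ for $p=2$ | $\mu$ for $p=3$ |
|---|---|---|
| 2 | 2 | none |
| 4 | 4, 6 | 3, 6 |
| 6 | 14 | none |
| 8 | 8, 10, 12, 30 | 12, 24 |
| 12 | 18, 28, 42 | 9, 18 |
| 16 | 16, 20, 24, 60 | 15, 30, 48, 60 |
| 20 | 22 | 33, 66 |

By (F3) and $p\nmid j$, the only triples $(p,\mu,j)$ satisfying (4.1) with $j\mu\notin\mathcal S_p$ are
$$(2,30,3),\ (3,18,2),\ (2,16,1),\ (2,24,1),\ (2,60,1),\ (3,60,1),\ (2,8,3).$$

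The triple $(2,30,3)$ gives a tame automorphism of order 45, contrary to (F2).

For $(3,18,2)$, the element $y=g^{18}$ is a symplectic involution. Since $\delta(y)=8<\varphi(36)$, we have $H_y\cap H_v=0$. Since $\Phi_{18}^2\mid\chi$, we have $\delta(v)\ge12$. Thus $\tau(y)+\tau(v)\le8+6$, contrary to Lemma 2.1(2).

For the next four triples, $[\mathbb Q_p(\zeta_\mu):\mathbb Q_p]=8$. Also $\dim\ker\Phi_\mu(g)\le16$, because this dimension is a multiple of $\varphi(\mu)$ satisfying (4.1). For the last triple the corresponding numbers are 4 and 8. In all five cases Lemma 3.2 forces equality throughout
$$2[\mathbb Q_p(\zeta_\mu):\mathbb Q_p]\le2h\le\operatorname{rank}T_l\le\dim\ker\Phi_\mu(g).$$
Hence $L$ has rank 6 or 14, and $L\otimes W=\Lambda_{=1}$ is unimodular.

If $q\nmid N$, then $T_q=\ker(\Phi_\mu(g)\mid\Lambda_q)$ is an orthogonal direct summand of $\Lambda_q$. So $L\otimes\mathbb Z_q$ is unimodular. If $q\mid N$ and $q\neq p$, then $q$ is split for $\mu$ in each of the five cases. By Lemma 2.3 the discriminant form of $T_q$ has signature 0, and so does its negative, the discriminant form of $L\otimes\mathbb Z_q$.

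The signature of $L$ is therefore divisible by 8. But it equals $-4$ or $-12$. This proves $N\in\mathcal S_p$ in the transcendental case.

## 5. The algebraic case: the coinvariant lattice

From now until the end of §6 we are in the algebraic case. Put
$$M=L^v,\qquad K=M^\perp\subset L,\qquad D=K^\vee/K.$$
Then $K\otimes\mathbb Q_l=H_v\neq0$. Since $K$ is orthogonal to an ample class, it is negative definite. By Riemann–Roch it has no vectors of square $-2$.

We claim that
$$(1-v)K^\vee\subset K.\tag{5.1}$$
If $X$ is supersingular, orthogonal projection maps $L^\vee$ onto $K^\vee$, and $(1-v)L^\vee\subset L$ by Lemma 3.1. This gives (5.1). If $h<\infty$, then $K\otimes\mathbb Z_q$ (or $K\otimes W$ for $q=p$) is the coinvariant lattice of $v$ in the unimodular lattice $\Lambda_q$. The same argument then applies at each prime.

Since $1+v+\dots+v^{p-1}$ kills $K^\vee$, (5.1) shows that $D$ is an $\mathbb F_p$-vector space.

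Because $p\nmid n$, every $\mathbb Z_p[G]$-module $V$ decomposes as $V=\bigoplus_{d\mid n}V_d$, where $V_d=\ker\Phi_d(s)$. This decomposition is orthogonal for any invariant bilinear form. For $d\mid n$ define:

* $r_d$, the multiplicity of $\Phi_{p^ad}$ in $\chi$;
* $\kappa_d=\varphi(p^ad)\,r_d$, the rank of $(K\otimes\mathbb Z_p)_d$;
* $c_d=\dim\ker(\Phi_d(s)\mid H^v)$;
* $\ell_d=\dim D_d$.

Let $\kappa,c,\ell$ be the sums of the $\kappa_d,c_d,\ell_d$. Then
$$\kappa+c=22,\qquad \varphi(d)\mid c_d,\qquad c_1\ge1.$$

**Proposition 5.1.**

1. *$\ell_d\le\kappa_d/(p-1)$ for all $d$.*
2. *$\ell_d\le c_d$, except possibly when $X$ is supersingular and $d=m$.*
3. *If $r_m\ge1$ and $\Phi_m$ is irreducible modulo $p$, then*
$$\ell_m\le(r_m-1)\varphi(m)+\max\{c_m,\varphi(m)\}.$$

*Proof.* The module $(K^\vee\otimes\mathbb Z_p)_d$ is free of rank $\kappa_d/(p-1)$ over $\mathbb Z_p[\zeta_p]$, acting through $v$. So (5.1) gives (1). The same module is free of rank $\varphi(d)r_d$ over $\mathbb Z_p[\zeta_{p^a}]$, acting through $u$. Hence
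$$\dim D_d/(1-u)D_d\le\varphi(d)r_d.\tag{5.2}$$

Suppose $h<\infty$. Since $\Lambda_p$ is unimodular, $D\otimes k$ is equivariantly isomorphic to the discriminant module of $\Lambda_p^v$. Thus $\ell_d\le c_d$ for all $d$, which gives (2) and (3).

Suppose now that $X$ is supersingular. For $x\in L^\vee$, Lemma 3.1 gives
$$p\cdot\mathrm{pr}_M(x)=x+vx+\dots+v^{p-1}x\equiv px\equiv0\pmod L.$$
Since $\mathrm{pr}_M(L^\vee)=M^\vee$, the group $D'=M^\vee/M$ is also an $\mathbb F_p$-vector space. Clearly $\dim D'_d\le c_d$.

The glue group $\Gamma=L/(K\oplus M)$ embeds in both $D$ and $D'$. The two induced bilinear forms on $\Gamma$ are negatives of each other.

Let $Z=\Gamma^\perp\subset D$. It is dual to $D/\Gamma=K^\vee/\mathrm{pr}_K(L)$, which is a quotient of $A$. By Lemma 3.1, $u$ acts trivially on $Z$, and $Z=Z_m$.

The subspace $R=Z\cap\Gamma$ is the radical of both $Z$ and $\Gamma$. Inside the nondegenerate space $D'_d$, the orthogonal complement of $\Gamma_d$ contains $R_d$. Therefore
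$$c_d\ge\dim\Gamma_d+\dim R_d=\ell_d-\dim(Z_d/R_d).\tag{5.3}$$
For $d\neq m$ we have $Z_d=0$, and (2) follows.

Choose an $s$-stable complement $E$ to $R$ in $Z$. It is nondegenerate, and it is $G$-stable because $u$ is trivial on $Z$. So $D_m=E\oplus E^\perp$ as $G$-modules. By (5.3) and (5.2),
$$\dim E^\perp\le c_m,\qquad \dim E+\dim E^\perp/(1-u)E^\perp\le\varphi(m)r_m.$$

If $E^\perp=0$, then $\ell_m\le\varphi(m)r_m$, and (3) holds. Otherwise $E^\perp/(1-u)E^\perp\neq0$, since $1-u$ is nilpotent, so $\dim E<\varphi(m)r_m$. As $\Phi_m$ is irreducible modulo $p$, $\dim E$ is a multiple of $\varphi(m)$. Hence $\ell_m\le(r_m-1)\varphi(m)+c_m$. ∎

We will apply part (3) only for $(p,m)=(2,1),(2,3),(2,5),(3,1),(3,4)$. The irreducibility hypothesis holds in each of these cases.

Call $K$ **minimal** if $(\kappa,\ell)=(8,8)$ for $p=2$, or $(\kappa,\ell)=(12,6)$ for $p=3$.

**Lemma 5.2.**

1. *$\kappa\ge8$ if $p=2$, and $\kappa\ge12$ if $p=3$. In particular $\tau(v)\le8$. If $\kappa\le12$, then $\ell_d=\kappa_d/(p-1)$ for all $d$.*
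2. *Suppose $K$ is not minimal. Then $X$ is supersingular and*
$$\ell_m-c_m\ \ge\ \ell-c\ \ge\begin{cases}2&p=2,\\1&p=3.\end{cases}$$
3. *Suppose $K$ is minimal. Then $a\le3$ if $p=2$, and $a=1$ if $p=3$.*

*Proof.* (1) If $\kappa\le12$, then $\kappa+\ell\le24$. Apply Proposition 2.4 and Proposition 5.1(1).

(2) By Proposition 2.4, $\kappa+\ell\ge24$ if $p=2$, and $\kappa+\ell\ge23$ if $p=3$. Now use $\kappa+c=22$ and Proposition 5.1(2).

(3) We use Springer's bound [Sp, Theorem 3.4]. For an element of a finite complex reflection group, the eigenspace of a primitive $e$-th root of unity has dimension at most the number of invariant degrees divisible by $e$.

If $p=2$, then $K(-1/2)$ is positive definite and unimodular of rank 8, with no vectors of norm 1. So it is $E_8$. The degrees of $O(E_8)=W(E_8)$ are $2,8,12,14,18,20,24,30$. None is divisible by 16. Since the eigenvalues of $u$ on $K$ have order $2^a$, we get $a\le3$.

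If $p=3$, then $K^\vee=(1-v)^{-1}K$, by (5.1) and $\ell=6$. Thus $K(-1)$ is the trace form of a unimodular Hermitian $\mathbb Z[\zeta_3]$-lattice of rank 6 with no vectors of norm 1, where $v$ acts as $\zeta_3$. By Feit [Fe], this is the Coxeter–Todd lattice. Its unitary group is Mitchell's reflection group [CS], whose degrees are $6,12,18,24,30,42$.

If $a\ge2$, some power $w$ of $u$ satisfies $w^3=v$. On the 6-dimensional complex space, $w$ has at most three eigenvalues, all of order 9. One eigenspace therefore has dimension at least 2. But only one degree is divisible by 9. ∎

**Lemma 5.3.** *Suppose $t\in\langle s\rangle$ has prime order and acts trivially on $K$. Then $t$ is non-symplectic, $K$ is minimal, and $c_d\ge\kappa_d/(p-1)$ for all $d$. Moreover:*

* *if $p=2$, then $\delta(t)\le6$ and $a\le2$;*
* *if $p=3$, then $\delta(t)\le4$ and $a=1$.*

*Proof.* We have $H_t\cap H_v=0$. If $t$ were symplectic, then $\tau(t)+\tau(v)\le16$, contrary to Lemma 2.1(2). So $t$ is non-symplectic.

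Let $q$ be the order of $t$. Then $m\nmid n/q$, whereas every $d$ with $r_d>0$ divides $n/q$. Hence $\ell_m=0$, and $\ell_d\le c_d$ for all $d$. It follows that
$$\kappa+\ell\le\sum_{d\mid n/q}(\kappa_d+c_d)=22-\delta(t).$$
By Proposition 2.4, $K$ is minimal and $\delta(t)$ satisfies the stated bounds. Lemma 5.2 gives the remaining assertions, except that we must exclude $p=2$, $a=3$.

In that case $\tau(v)=8$, so Lemma 2.1(2) gives $\tau(tv)=\tau(t)-16$. On the other hand, $u$ acts on the fixed locus described in Lemma 2.2(1), and $v=u^4$.

* There are fewer than 8 rational curves, so $v$ preserves each of them.
* If there is an elliptic curve, $u$ acts on its $H^1$ with order dividing 4. So $v$ acts trivially on its cohomology.
* Among the at most 13 isolated points, $u$ has at most one orbit of length 8. So $v$ moves at most 8 of them.

By (F4), $\tau(tv)\ge\tau(t)-8$, a contradiction. ∎

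## 6. The algebraic case: exclusion of orders

Suppose some $N\in\mathrm{Ord}_p$ is not in $\mathcal S_p$, and choose it minimal under divisibility. By (F2), $p\mid N$ and $n\in\mathcal S$. Explicitly,

* for $p=2$: $n\in\{1,3,5,7,9,11,13,15,17,19,21,25,27,33\}$;
* for $p=3$: $n\in\{1,2,4,5,7,8,10,11,13,14,16,17,19,20,22,25,26,28,32,34,38,40,44,50\}$.

Minimality leaves the following values of $N$:
$$\begin{aligned}p=2:&\quad16,\ 24,\ 40,\ 52,\ 56,\ 60,\ 68,\ 76,\ 84,\ 88,\ 100,\ 108,\ 132;\\ p=3:&\quad27,\ 36,\ 39,\ 45,\ 51,\ 57,\ 60,\ 63,\ 75,\ 84,\ 96,\ 99,\ 132.\end{aligned}$$
By §4, an automorphism of any of these orders is in the algebraic case. We exclude each order in turn.

### 6.1. The cases where $n$ is a prime power and $\varphi(N)>22$

These are $N=52,56,68,76,88,100,108$ for $p=2$, and $N=39,45,51,57,63,75,96,99$ for $p=3$.

Since $\Phi_N\nmid\chi$, an element $t\in\langle s\rangle$ of prime order acts trivially on $K$. By faithfulness, $\delta(t)\ge\varphi(n)$. Lemma 5.3 then requires $\varphi(n)\le6$ and $a\le2$ if $p=2$. It requires $\varphi(n)\le4$ and $a=1$ if $p=3$. None of the listed orders satisfies these conditions.

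### 6.2. Order 132

An element of order 11 has $\delta\ge10$, so it acts nontrivially on $K$ by Lemma 5.3. Thus $\chi$ has a factor $\Phi_{44}$, $\Phi_{33}$ or $\Phi_{66}$, of degree 20. The remaining two eigenvalues are $1$ and $\pm1$. So $g$ has order at most 66 on $H$, contrary to (F1).

### 6.3. Order 84

Let $t\in G$ have order 7. Let $y\in G$ have order 3 if $p=2$, and order 2 if $p=3$. In the latter case $y$ is a square in $G$. In both cases, therefore, $\delta(y)\ge2$.

Since $\varphi(84)=24$, we have $r_n=0$. If $H_t\cap H_y\ne0$, then $c_n\ge12$ and $\delta(t)\ge12$. By Lemma 5.3, $t$ then acts nontrivially on $K$, so $\kappa\ge\varphi(7p^a)=12$. This contradicts $\kappa+c=22$.

So $H_t\cap H_y=0$. By Lemma 2.1, one of $t,y$ is symplectic and $\tau(t)+\tau(y)\ge24$.

If $p=3$, then $t$ acts nontrivially on $K$, since $\delta(t)\ge6$. Hence $\delta(t)\ge12$ and $\tau(t)\le10$. The sum $\tau(t)+\tau(y)$ is at most $10+8$ if $y$ is symplectic, and at most $3+20$ if $t$ is symplectic. Both are less than 24.

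If $p=2$, then $\tau(t)\le17$, so $y$ cannot be symplectic. Thus $t$ is symplectic, $\tau(y)\ge21$, and $\delta(y)=2<\varphi(12)$. So $y$ acts trivially on $K$, and $\kappa=8$ by Lemma 5.3. Since $8<\varphi(28)$, the symplectic element $t$ also acts trivially on $K$. This contradicts Lemma 5.3.

### 6.4. Order 60

Here $n=15$ or $20$, and $\kappa$ is even. Let $t\in G$ have order 5. Let $y\in G$ have order 3 if $p=2$, and order 2 if $p=3$.

**Case 1: $\Phi_{60}\mid\chi$.** Then $c\le6<\varphi(n)$, so $c_n=0$. Since $p$ is split for $n$, Lemma 3.1 shows that the exception in Proposition 5.1(2) does not occur for $d=n$. Hence $\ell_n=0$ and $\ell\le\kappa-16\le4$. Then $\kappa+\ell\le24$, and Proposition 2.4 gives a contradiction.

**Case 2: $\Phi_{60}\nmid\chi$ and $H_t\cap H_y\neq0$.** Then $c_n\ge8$, so $\kappa\le12$ and $\delta(t),\delta(y)\ge8$. By Lemma 5.3, both $t$ and $y$ act nontrivially on $K$.

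Hence $\kappa=12$, with $\kappa_d=8$ and $\kappa_{d'}=4$. Here $(d,d')=(5,3)$ if $p=2$, and $(d,d')=(5,4)$ or $(10,4)$ if $p=3$.

From $c=10$, $c_n\ge8$ and $c_1\ge1$ we get $c_d=c_{d'}=0$. But $\ell_d$ and $\ell_{d'}$ are both positive by Lemma 5.2(1). At most one of $d,d'$ equals $m$, so this contradicts Proposition 5.1(2).

**Case 3: $H_t\cap H_y=0$.** By Lemma 2.1, one of $t,y$ is symplectic and $\tau(t)+\tau(y)\ge24$.

*Suppose $t$ is symplectic.* Then $\tau(y)\ge20$, so $\delta(y)=2<\varphi(12)$, and $y$ acts trivially on $K$. By Lemma 5.3, $K$ is minimal and $t$ acts nontrivially on it. The dimension of $H_v\cap H_t$ is a positive multiple of $\varphi(5p^a)=8$, so it equals 8.

* If $p=2$, then $v$ is trivial on the 6-dimensional space $H^t$. On $H_t$ its two eigenspaces both have dimension 8. So $\tau(tv)=2+6+0=8>4=\tau(t)$, contrary to Lemma 2.1(1).
* If $p=3$, the 6-dimensional space $H^t$ contains the direct sum of a 4-dimensional subspace of $H_v$, the plane $H_y$, and an invariant ample class. This is impossible.

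*Suppose $y$ is symplectic.* Then $\tau(t)\ge16$, so $\delta(t)=4<\varphi(5p^a)$, and $t$ acts trivially on $K$. By Lemma 5.3, $K$ is minimal, $y$ acts nontrivially on it, and
$$\kappa_d+c_d\ge\tfrac{p}{p-1}\kappa_d\quad\text{for all }d.\tag{6.1}$$

The dimension of $H_v\cap H_y$ is a positive multiple of 4. We have $\delta(y)=12$ for $p=2$ and $\delta(y)=8$ for $p=3$, so (6.1) forces this dimension to be 4.

The other $\kappa-4$ dimensions of $H_v$ lie in $H^t\cap H^y$. By (6.1), this space has dimension at least 8 for $p=2$, and at least 12 for $p=3$. But its dimension is $22-4-\delta(y)$, which is 6 or 10 respectively.

### 6.5. Orders 27 and 36 in characteristic 3

By Lemma 5.2, $K$ is not minimal, $X$ is supersingular, $\kappa>12$, and $\ell_m>c_m$. Since $6\mid\kappa$, we have $\kappa=18$.

If $N=27$, then $m=1$ and $r_1=1$. Proposition 5.1(3) gives $\ell_1\le c_1$, a contradiction.

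Let $N=36$ and $y=g^{18}$. By Lemma 5.3, $y$ acts nontrivially on $K$, so $r_4=1$. Then $\delta(y)\ge12$, so $y$ is non-symplectic and $m=4$. Proposition 5.1(3) gives
$$c_4<\ell_4\le\max\{c_4,2\}.$$
As $c_4$ is even, $c_4=0$ and $\ell_4\le2$.

Thus $P=(L^y)^\perp$ is a sublattice of $K$ of rank 12 with characteristic polynomial $\Phi_{36}$. Away from 2 it is an orthogonal direct summand of $L$, and $y=-1$ on $A$. So the odd part of its discriminant form is $A$, and this part is also $D_4$.

Let $B$ be the 2-part of $P^\vee/P$. Since $L\otimes\mathbb Z_2$ is unimodular, $B$ is equivariantly isomorphic to the 2-part of the discriminant group of $L^y$. Hence $2B=0$ and $\dim B\le\operatorname{rank}L^y=10$. Also $B$ is a vector space over $\mathbb F_2[u]/(\Phi_9)=\mathbb F_{64}$. So $|B|=1$ or $64$.

If $B=0$, then $P$ with the isometry $v$ satisfies the hypotheses of Proposition 2.4. It has rank 12 and its discriminant group has at most 2 generators, which is impossible.

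Suppose $|B|=64$. The signatures of $P$ and $L$ are $-12$ and $-20$, so the discriminant form $Q$ on $B$ has signature 0. The map $x\mapsto Q(x)\bmod\mathbb Z$ is additive and $u$-invariant. It vanishes because $(1-u)B=B$. Thus $Q$ takes values in $\mathbb Z/2\mathbb Z$, and signature 0 means
$$\sum_{x\in B}(-1)^{Q(x)}=8.$$
So $Q$ vanishes on exactly 35 nonzero vectors. But $\langle u\rangle$ has order 9, preserves $Q$, and acts freely on $B\setminus\{0\}$. This is a contradiction.

### 6.6. Orders 16, 24 and 40 in characteristic 2, with $K$ not minimal

Here $n\in\{1,3,5\}$. By Lemma 5.2(2), $X$ is supersingular and
$$\ell_m-c_m\ge\ell-c\ge2.\tag{6.2}$$
In particular $r_m\ge1$.

Suppose $m=1$. For $N=16$ we have $r_1\le2$ by rank. For $N=24$ or $40$, $s$ is symplectic, so $4r_1\le\dim H^s\le10$ and again $r_1\le2$. Proposition 5.1(3) gives $\ell_1\le c_1+1$, contrary to (6.2).

So $N=8q$ and $m=q\in\{3,5\}$. We claim that $c_q>0$. Otherwise $P=(L^s)^\perp$ is negative definite and annihilated by $\Phi_{8q}(g)$, so its signature is divisible by 8. Away from $q$ it is an orthogonal direct summand of $L$, and $s$ fixes no nonzero element of $A$. So the prime-to-$q$ part of its discriminant form is $A$, which has signature $-20\equiv4 \pmod 8$. The $q$-part has signature 0 by Lemma 2.3. This contradicts Milgram's formula and proves the claim.

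Hence $c_q\ge\varphi(q)$, and Proposition 5.1(3) reads
$$\ell_q\le(r_q-1)\varphi(q)+c_q.$$
By (6.2), $r_q\ge2$. This forces $q=3$ and $r_3=2$. Then $4r_1+c_1=6-c_3\le4$, so $r_1=0$. Therefore
$$\ell=\ell_3\le c_3+2<c+2,$$
contrary to (6.2).

### 6.7. Orders 16, 24 and 40 in characteristic 2, with $K$ minimal

Lemma 5.2(3) excludes $N=16$. In the other two cases $a=3$, so $s$ acts nontrivially on $K$ by Lemma 5.3. Since $\kappa=8$, this forces $N=24$, $r_3=1$ and $\ell_3=8$.

By Proposition 5.1(2) and (3), $\ell_3\le\max\{c_3,2\}$. Hence $c_3\ge8$ and $\delta(s)\ge16$. In particular $s$ is non-symplectic.

Let $C\subset X^s$ be the curve of genus $\gamma\ge2$ given by Lemma 2.2(2). It is $G$-stable. Put $V=H^0(X,\mathcal O_X(C))\subset k(X)$. There is an exact sequence of $G$-modules
$$0\to k\to V\to H^0(C,\mathcal O_C(C))\to0.$$
The element $s$ acts trivially on $k$, and it acts by a nontrivial scalar on the normal bundle of $C$. Its eigenspaces therefore split the sequence $G$-equivariantly. Since $u$ is symplectic, adjunction gives
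$$V\cong k\oplus H^0(C,\omega_C)\quad\text{as }\langle u\rangle\text{-modules}.$$

The sequence also shows that $|C|$ is base point free and restricts to the canonical system of $C$. As $C^2=2\gamma-2>0$, it defines a generically finite morphism $f$ onto a nondegenerate surface $Y\subset\mathbb P^\gamma$. We have
$$\deg f\cdot\deg Y=2\gamma-2,\qquad\deg Y\ge\gamma-1.$$
So $\deg f\le2$. If $C$ is not hyperelliptic, a hyperplane section of $Y$ contains the canonical curve of degree $2\gamma-2$, and then $\deg f=1$.

Suppose $C$ is not hyperelliptic. Then $\gamma\le4$, so $u^4-1=(u-1)^4$ vanishes on $H^0(\omega_C)$, and hence on $V$. Thus $f\circ u^4=f$, contradicting $\deg f=1$.

Suppose $C$ is hyperelliptic. In characteristic 2, an element of 2-power order in $\mathrm{PGL}_2(k)$ has order at most 2. So $u^2$ acts trivially on the canonical image $\mathbb P^1$ of $C$. It therefore acts on $H^0(\omega_C)$ by a scalar, which is 1 because $u$ is unipotent. Thus $f\circ u^2=f$. As $u^2$ has order 4, this contradicts $\deg f\le2$.

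All the listed orders are now excluded, so $\mathrm{Ord}_p\subset\mathcal S_p$.

## 7. Existence

Orders prime to $p$ exist by (F2). Every multiple of $p$ in $\mathcal S_p$ divides one of
$$\begin{aligned}p=2:&\quad8,\ 20,\ 26,\ 28,\ 30,\ 34,\ 36,\ 38,\ 42,\ 44,\ 50,\ 54,\ 66;\\p=3:&\quad18,\ 30,\ 42,\ 48,\ 66.\end{aligned}$$
We realize each of these. Several of the examples are known, as noted in §1, or are variants of examples in [K2].

Each Weierstrass equation below has $\deg a_i\le2i$ and has singular fibres only over $t=0$ or $t=\infty$. Tate's algorithm shows that the equation is minimal at $0$, and that the equation with coefficients $t^{-2i}a_i(t)$ is minimal at $\infty$. We indicate the fibre types. The minimal models are therefore K3 surfaces.

"Weights $(w_1,w_2,\dots)$ mod $e$" denotes the automorphism that multiplies the $i$-th coordinate by $\zeta_e^{w_i}$. For Weierstrass equations the coordinates are ordered $(t,x,y)$.

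### Characteristic 2

Let $\omega^2+\omega+1=0$.

**Order 8.** The group $\mathrm{Aut}(\mathfrak S_6)$ acts faithfully on the supersingular K3 surface of Artin invariant 1 [OS, Theorem 1.2]. It contains $\mathrm{PGL}_2(\mathbb F_9)$, which has elements of order 8.

**Orders 28, 36, 42, 44, 66.** Take
$$y^2+y=x^3+t^j,\qquad j=7,9,11.$$
The fibre at $\infty$ has type $\mathrm{II}^*$, $\mathrm I_0^*$, $\mathrm{II}$, respectively. The map $t\mapsto\zeta_jt$ commutes with
$$(x,y)\mapsto(x+1,\ y+x+\omega)\quad\text{and}\quad(x,y)\mapsto(\omega x,\ y+1),$$
which have orders 4 and 6.

**Orders 20, 30.** Take $y^2+t^3y=x^3+t^{11}+t$, which has two fibres of type II. The automorphism with weights $(1,2,3)$ mod 5 commutes with
$$(x,y)\mapsto(x+t^2,\ y+tx+\omega t^3)\quad\text{and}\quad(x,y)\mapsto(\omega x,\ y+t^3),$$
which have orders 4 and 6.

**Orders 26, 34, 54.** In each row below, the diagonal automorphism commutes with the involution $y\mapsto y+a_3(t)$.

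| Order | Equation | Fibres at $0,\infty$ | Weights |
|---|---|---|---|
| 26 | $y^2+t^2y=x^3+t^7x$ | $\mathrm{IV}^*$, III | $(3,4,6)$ mod 13 |
| 34 | $y^2+ty=x^3+t^7x$ | IV, III | $(3,2,3)$ mod 17 |
| 54 | $y^2+t^5y=x^3+t$ | II, IV | $(3,1,15)$ mod 27 |

**Orders 38, 50.** In $\mathbb P(1,1,1,3)$, with coordinates $(x,y,z,w)$, take
$$w^2+x^3w=y^5z+xyz^4,\qquad\text{with weights }(0,1,-5,0)\bmod19,$$
$$w^2+x^3w=xy^5+yz^5,\qquad\text{with weights }(0,-5,1,0)\bmod25.$$
Any singular point lies on $x=0$. The first surface has a single singular point, $(0,0,1,0)$, which has type $A_1$ with quadratic part $w^2+xy$. The second surface is smooth. Their minimal resolutions are therefore K3 surfaces. Both diagonal automorphisms commute with the involution $w\mapsto w+x^3$.

### Characteristic 3

**Orders 42, 30, 66.** Take
$$y^2=x^3-x+t^j,\qquad j=7,10,11.$$
The fibre at $\infty$ has type $\mathrm{II}^*$, IV, II, respectively. The map $(t,x,y)\mapsto(\zeta_jt,\ x+1,\ -y)$ has order 42, 30, 66, respectively.

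**Order 48.** Take $y^2=x^3-t^6x+t$, which has fibres of types II and $\mathrm I_0^*$. The automorphism with weights $(2,6,1)$ mod 16 commutes with $x\mapsto x+t^3$, which has order 3.

**Order 18.** Take $y^2=x^3-x+b(t)$ with $b(t)=t^7-t^5$. The fibre at $\infty$ has type $\mathrm{II}^*$. Since
$$b(t+1)-b(t)=(t^2+t)^3-(t^2+t),$$
the map $(t,x,y)\mapsto(t+1,\ x-t^2-t,\ y)$ is an automorphism. Its cube is $x\mapsto x+1$, so it has order 9. It commutes with $y\mapsto-y$.

This completes the proof of Theorem A. ∎

Theorem B follows from Theorem A for $p=2,3$, from [K2] for $p=5$, and from [K1] in the other characteristics. Corollary C follows from Theorem A and [K2].
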